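\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\pos}{pos}

\title{The $k$-absolute length of a Coxeter group\\ need not be log-concave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}

\begin{abstract}
We disprove the conjecture of Carnevale, Dyer and Sentinelli that the
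$k$-absolute length of a finite Coxeter group has a log-concave
distribution. It fails in each of the types $A$, $B$ and $D$, in every
sufficiently large rank and for a positive proportion of the values of
$k$. An explicit counterexample is $D_{1000}$ with $k=1993$. We also
prove that the $k$-absolute order of $S_n$ is not Sperner when $n$ is
large and $1\leq k\leq n/7$. These results use a theorem valid in every
Coxeter group: the $k$-absolute length, which is defined through
directed paths in the Bruhat graph, is a word length.
\end{abstract}

\section{Introduction}\label{intro}

A finite Coxeter group $W$ carries two classical length functions, the
Coxeter length $\ell$ and the absolute length $a\ell$. Their generating
polynomials factor, over the degrees of $W$, into $q$-integers and into
linear terms respectively, so both are log-concave. The associated
orders, the weak order and the absolute order, are strongly Sperner when
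$W$ is a symmetric group; see \cite{GG} and \cite{HK}.

Carnevale, Dyer and Sentinelli \cite{CDS} introduced a family that joins
these two extremes. Let $T_k$ be the set of reflections of length at most
$2k+1$. The \emph{$k$-absolute length} $\ell_k(w)$ is the least number of
arrows in a directed path from $e$ to $w$ in the Bruhat graph whose labels
lie in $T_k$. It is the rank function of the \emph{$k$-absolute order}
$\preccurlyeq_k$. They conjectured that $\sum_{w\in W}x^{\ell_k(w)}$ is
log-concave for every finite $W$ and every $k$
\cite[Conjecture~4.7]{CDS}. They confirmed this for dihedral groups, for
$F_4$ and $H_3$, and for classical groups of small rank.

Our first main result is that the conjecture fails in all three classical
families (see Corollary~\ref{cor:main} and Theorem~\ref{thm:D}).

\begin{thmintro}
Let $9/20<\alpha<\beta<1/2$. For all sufficiently large $n$, the
polynomial $\sum_{w\in W}x^{\ell_k(w)}$ is not log-concave in either of
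the following cases:
\begin{enumerate}
\item $W=S_n$ and $\alpha n\leq k\leq\beta n$;
\item $W=B_n$ or $W=D_n$, and $2\alpha n\leq k\leq 2\beta n$.
\end{enumerate}
Moreover, it is not log-concave for $W=D_n$, $k=2n-7$ and any $n\geq1000$.
\end{thmintro}

In cases 1 and 2 the coefficients miss log-concavity by a factor
exponential in $n$. The reason is a jump in the large deviations of
$\ell_k$. For a random element, the event $\ell_k\geq(1+\delta)n$ has
probability between $e^{-Cn}$ and $e^{-cn}$, where $c$ and $C$ do not
depend on the small number $\delta>0$. In the last case $T_k$ contains
all reflections but four, and the failure occurs at the coefficient of
$x^{n+1}$.

Our second main result concerns \cite[Problem~4.4]{CDS}, which asks for
the Sperner properties of $\preccurlyeq_k$ (see Theorem~\ref{thm:sperner}).

\begin{thmintro}
If $n$ is sufficiently large and $1\leq k\leq n/7$, then the poset
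$(S_n,\preccurlyeq_k)$ is not Sperner.
\end{thmintro}

To estimate $\ell_k$ we first remove the orientation from its
definition. The next statement is a special case of
Theorem~\ref{thm:word}.

\begin{thmintro}
In any Coxeter system, $\ell_k$ is the word length with respect to $T_k$.
\end{thmintro}

For the set of all reflections this is a theorem of Dyer \cite{Dyer3}.
Another proof, by Hurwitz moves in dihedral reflection subgroups, is in
\cite{BDSW}. We also use dihedral subgroups, but Hurwitz moves do not
preserve $T_k$, so our argument is different. The identification of
$\ell_k$ with a word length is implicit in \cite{CDS} and in
\cite[Section~3]{DHT}; we have not found a proof of it in the literature.

For $S_n$, the word length with respect to $T_k$ is the cost of sorting
by swaps of range at most $k+1$. Heath and Vergara \cite{HV} studied the
case $k=1$, and Huang, Li, Li and Sze \cite{HLLS} found the maximal cost
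when $k+1\geq(n-1)/2$. In that range some position can be swapped with
all the others. Our counterexamples in type $A$ lie just below it. Other
log-concavity conjectures in this area were recently disproved in
\cite{Gaetz} and \cite{Kafidov}; they concern different polynomials.

We do not settle the weaker conjecture that the distribution of $\ell_k$
is unimodal \cite[Conjecture~4.8]{CDS}, and we prove nothing new about
the Sperner property for $k=0$.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:word}
treats shortest factorizations. The explicit counterexamples are in
Section~\ref{sec:D} and the asymptotic ones in Section~\ref{sec:LD}.
Section~\ref{sec:pbs} contains the result on $\preccurlyeq_k$ and some
problems.

\section{Notation and preliminaries}\label{sec:prelim}

Our general references are \cite{BB} for Coxeter groups and \cite{EC1} for
posets and permutations. We write $[n]:=\{1,\dots,n\}$ and
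$[\pm n]:=\{\pm1,\dots,\pm n\}$.

Let $(W,S)$ be a Coxeter system with length function $\ell$ and set of
reflections $T$. For $w\in W$ let $N(w):=\{t\in T:\ell(tw)<\ell(w)\}$.
Then
\begin{equation}\label{eq:cocycle}
N(uv)=N(u)\,\triangle\,uN(v)u^{-1}
\end{equation}
for all $u,v\in W$, where $\triangle$ is the symmetric difference; see
\cite{Dyer1}. The \emph{Bruhat graph} has vertex set $W$ and an arrow
$w\to tw$, labelled $t$, whenever $t\in T\setminus N(w)$. We use the
following results from \cite{Dyer1} and \cite[Theorem~1.4]{Dyer2}.

\begin{thm}\label{thm:dyer}
Let $W'$ be the subgroup generated by two distinct reflections. Then $W'$
has a canonical pair of Coxeter generators $S'\subseteq T$, the
reflections of $(W',S')$ are the elements of $W'\cap T$, and the Bruhat
graph of $(W',S')$ is the subgraph of the Bruhat graph of $(W,S)$ induced
on $W'$.
\end{thm}

Let $\ell'$ be the length function of such a subgroup. As in
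\cite[Section~3]{CDS}, let $\sqsubseteq$ be the partial order on $T$
generated by the relations $t'\sqsubset t$, where $t',t$ lie in some such
$W'$ and $\ell'(t')<\ell'(t)$. In a dihedral group the Bruhat order
compares any two elements of different length. Hence $t'\sqsubset t$
implies $\ell(t')<\ell(t)$, and
\[T_k:=\{t\in T:\ell(t)\leq 2k+1\}\]
is an order ideal of $(T,\sqsubseteq)$.

The function $\ell_k$ was defined in Section~\ref{intro}. We write
$u\preccurlyeq_k v$ when $\ell_k(v)=\ell_k(u)+\ell_k(vu^{-1})$. For
finite $W$ we let
\[a_j:=|\{w\in W:\ell_k(w)=j\}|.\]
Log-concavity means that $a_j^2\geq a_{j-1}a_{j+1}$ for all $j\geq1$.

We now turn to the classical groups. The group $S_n$ acts on
$\Lambda:=[n]$. The groups $B_n$ and $D_n$ act on $\Lambda:=[\pm n]$ by
signed permutations, with the generators of \cite[Ch.~8]{BB}. In all
cases we put $\nu:=|\Lambda|$. The reflection exchanging $x$ and $y$ is
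denoted by $t_{x,y}$; in types $B$ and $D$ it also exchanges $-x$ and
$-y$. The case $y=-x$ occurs only in type $B$. For $1\leq i<j\leq n$ we
have $\ell(t_{i,j})=2(j-i)-1$, and
\[
\ell(t_{i,-j})=
\begin{cases}2(i+j)-3&\text{in type }B,\\ 2(i+j)-5&\text{in type }D.\end{cases}
\]
In type $B$ we also have $\ell(t_{i,-i})=2i-1$ for $i\in[n]$. In particular,
\begin{equation}\label{eq:short}
|x-y|\leq k+1\quad\Longrightarrow\quad t_{x,y}\in T_k.
\end{equation}

By a \emph{cycle} of $w$ we mean the restriction of $w$ to a cycle of the
underlying permutation of $[n]$; fixed points count as cycles. A cycle is
\emph{positive} if $w$ changes an even number of signs on it, and
\emph{negative} otherwise. Thus $D_n$ consists of the elements of $B_n$
with an even number of negative cycles. Let $\cyc(w)$ be the number of
cycles of $w$ and $\pos(w)$ the number of positive ones. By
\cite[Lemma~2]{Carter}, in all three types
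\begin{equation}\label{eq:abs}
\ell_k(w)\geq a\ell(w)=n-\pos(w).
\end{equation}
Let $x=x_1\cdots x_p$ be a word in $\Lambda$ whose letters have distinct
absolute values. We denote by $\gamma(x)\in W$ the positive cycle
$x_1\mapsto x_2\mapsto\cdots\mapsto x_p\mapsto x_1$. Every positive cycle
has this form.

Random elements of $W$ are always uniform. By
\cite[Proposition~1.3.7]{EC1}, for $z\geq1$ we have
\begin{equation}\label{eq:cyc}
\Ex\, z^{\cyc(w)}=\prod_{i=1}^n\Bigl(1+\frac{z-1}{i}\Bigr)\leq(en)^z .
\end{equation}
Finally, we need two standard inequalities, from \cite{Azuma,Hoeffding}
and \cite{Massart} respectively.

\begin{thm}\label{thm:prob}
\begin{enumerate}
\item Let $Y_0=0,Y_1,Y_2,\dots$ be a submartingale with
$|Y_j-Y_{j-1}|\leq b$ for all $j$. Then
$\Prob(Y_j\leq-\lambda)\leq\exp(-\lambda^2/(2jb^2))$ for all $\lambda>0$.
\item Let $U_1,\dots,U_n$ be independent and uniform in $[0,1]$, and let
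$F_n(u):=|\{i:U_i\leq u\}|/n$. Then
$\Prob(\sup_u|F_n(u)-u|>\eta)\leq2\exp(-2\eta^2n)$ for all $\eta>0$.
\end{enumerate}
\end{thm}

\section{Shortest factorizations}\label{sec:word}

We begin with an arbitrary Coxeter system $(W,S)$.

\begin{lem}\label{lem:split}
Let $t\in T$ and $r\in N(t)\setminus\{t\}$. Then $rt=t't''$ for some
reflections $t',t''\sqsubset t$.
\end{lem}
\begin{proof}
Let $W':=\langle r,t\rangle$. By Theorem~\ref{thm:dyer} we have
$\ell'(rt)<\ell'(t)$, and $\ell'(rt)$ is even and nonzero. Let $t'\in S'$
be the first letter of a reduced word for $rt$ in $(W',S')$, and let
$t''$ be the product of the other letters. Both have odd length in the
dihedral group $W'$, so both are reflections. Both are shorter than $t$
in $W'$.
\end{proof}

\begin{thm}\label{thm:word}
Let $X$ be an order ideal of $(T,\sqsubseteq)$, let
$w\in\langle X\rangle$, and let $p$ be the least number of elements of
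$X$ whose product is $w$. Then there are $t_1,\dots,t_p\in X$ such that
\[e\to t_1\to t_2t_1\to\cdots\to t_p\cdots t_1=w\]
is a directed path in the Bruhat graph.
\end{thm}
\begin{proof}
To each factorization $w=t_p\cdots t_1$ over $X$ attach the list of the
numbers $\ell(t_i)$, sorted in weakly decreasing order. Choose a
factorization whose list is lexicographically least. Suppose that it does
not give a directed path, so that $t_j\in N(t_{j-1}\cdots t_1)$ for some
$j$. By \eqref{eq:cocycle} there are $i<j$ and $r\in N(t_i)$ such that
$t_j=yry^{-1}$, where $y:=t_{j-1}\cdots t_{i+1}$. Therefore
\[w=(t_p\cdots t_{j+1})\,y\,(rt_i)\,(t_{i-1}\cdots t_1).\]
If $r=t_i$, this is a factorization with $p-2$ factors, which is
impossible. Otherwise Lemma~\ref{lem:split} gives $rt_i=t't''$ with
$t',t''\sqsubset t_i$, and so $t',t''\in X$. We obtain a factorization
with $p$ factors in which $t_i$ and $t_j$ are replaced by two reflections
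shorter than $t_i$. Its list is lexicographically smaller, a
contradiction.
\end{proof}

Taking $X=T_k$, and recalling that reflections have odd length, we obtain
the following.

\begin{cor}\label{cor:word}
The function $\ell_k$ is the word length with respect to $T_k$. In
particular, $\ell_k(uv)\leq\ell_k(u)+\ell_k(v)$ and
$\ell_k(w)\equiv\ell(w)\pmod 2$, and the values of $\ell_k$ form an
interval of $\N$. The relation $\preccurlyeq_k$ is a partial order, and
$v$ covers $u$ if and only if $vu^{-1}\in T_k$ and $\ell_k(v)=\ell_k(u)+1$.
\end{cor}

From now on $W$ is one of $S_n$, $B_n$, $D_n$, and we use
Corollary~\ref{cor:word} freely. Our main upper bound for $\ell_k$ comes
from a game on words.

\begin{dfn}\label{def:red}
Let $b>0$. A word of real numbers, read cyclically, is
\emph{$b$-reducible} if it can be shortened to a single letter by
repeating the following move: delete a letter that differs by at most $b$
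from one of its two current neighbours.
\end{dfn}

\begin{lem}\label{lem:red}
Let $x=x_1\cdots x_p$ be a word in $\Lambda$ with distinct absolute
values. If $y$ and $z$ are cyclically adjacent in $x$, then deleting
either of them multiplies $\gamma(x)$ by $t_{y,z}$ on one side. In
particular, if $x$ is $(k+1)$-reducible then $\ell_k(\gamma(x))=p-1$.
\end{lem}
\begin{proof}
Say $\gamma(x)$ maps $y$ to $z$. Then $t_{y,z}\gamma(x)$ is the cycle with
$y$ deleted, and $\gamma(x)t_{y,z}$ is the cycle with $z$ deleted. The
last claim follows from \eqref{eq:short} and \eqref{eq:abs}.
\end{proof}

Our lower bound is a variant of the usual one by total displacement,
cf.\ \cite{DG,HV}.

\begin{lem}\label{lem:disp}
For all $w\in W$ we have
$\displaystyle 2\ell_k(w)\geq\sum_{i=1}^n\Bigl\lceil\frac{|w(i)-i|}{k+3}\Bigr\rceil$.
\end{lem}
\begin{proof}
Multiply $w$ on the left by $t_{x,y}\in T_k$. If $y\neq-x$, two of the
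values $w(1),\dots,w(n)$ change, each by at most $k+3$. If $y=-x$, one
value changes, by at most $2(k+1)$. In both cases the sum changes by at
most $2$, and it vanishes for $w=e$.
\end{proof}

\begin{lem}\label{lem:five}
If $n$ is sufficiently large and $k\geq9\nu/20$, then
$\ell_k(w)\leq5\,a\ell(w)$ for all $w\in W$.
\end{lem}
\begin{proof}
It suffices to treat a reflection $t_{x,y}$. Let $I$ be the set of points
of $\Lambda$ in the middle third of its convex hull. Any two points of
$I$ are within distance $k+1$ of each other. For large $n$, every point
of $\Lambda$ is within distance $k+1$ of at least five points of $I$.
Choose such a point $x'$ for $x$, with $|x'|\notin\{|x|,|y|\}$.
Conjugation by $t_{x,x'}\in T_k$ turns $t_{x,y}$ into $t_{x',-x'}\in T_k$
if $y=-x$, and into $t_{x',y}$ otherwise. In the second case we treat $y$
in the same way and reach $t_{x',y'}\in T_k$ with $x',y'\in I$.
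\end{proof}

\section{An explicit counterexample}\label{sec:D}

In this section $W=D_n$ with $n\geq6$, and $k=2n-7$. Then
$T\setminus T_k$ consists of the four reflections
\[t_{n-1,-n},\qquad t_{n-2,-n},\qquad t_{n-3,-n},\qquad t_{n-2,-(n-1)}.\]
Put $M:=n-4$. Every reflection that moves a letter of $[M]$ lies in
$T_k$. We call a cycle \emph{outer} if it contains a letter of $[M]$, and
\emph{inner} otherwise.

\begin{lem}\label{lem:outer}
Let $\tau\in D_n$ be a product of disjoint cycles of total length $L$, of
which $P$ are positive. Suppose that these $P$ cycles are outer, and that
at most half of the negative cycles are inner. Then $\ell_k(\tau)\leq L-P$.
\end{lem}
\begin{proof}
In an outer positive cycle of length $p$, keep a letter with absolute
value in $[M]$ and delete its neighbours one at a time. By
Lemma~\ref{lem:red}, this takes $p-1$ elements of $T_k$. Group the
negative cycles in pairs, each containing an outer cycle. One element of
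$T_k$ merges a pair of total length $p$ into a single outer cycle. The
number of sign changes stays even, so this cycle is positive. Hence the
pair is a product of $p$ elements of $T_k$.
\end{proof}

\begin{lem}\label{lem:top}
Let $w(i)=-i$ for $i\in\{n-2,n-1,n\}$, and let $w$ act on the other
letters as a single negative cycle. Then $\ell_k(w)=n+2$.
\end{lem}
\begin{proof}
For distinct $i,j>M$, the element that changes the signs of $i$ and $j$ is
\begin{equation}\label{eq:four}
t_{1,i}\,t_{1,-i}\,t_{1,j}\,t_{1,-j}.
\end{equation}
Together with Lemma~\ref{lem:outer} this gives $\ell_k(w)\leq4+(n-2)$. By
\eqref{eq:abs} and parity, it remains to exclude $\ell_k(w)=n$.

Suppose that $w$ is a product of $n$ elements of $T_k$. Form the
multigraph on $[n]$ with an edge $\{|x|,|y|\}$ for each factor $t_{x,y}$.
Let $C$ be a connected component. The factors in $C$ multiply to the
restriction of $w$ to $C$. This restriction has an even number
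$\kappa\geq2$ of cycles, all negative. So $C$ has at least $|C|$ edges by
\eqref{eq:abs}, and then exactly $|C|$, since there are $n$ edges in all.

Now multiply the factors in $C$ one at a time. Exactly $|C|-1$ of them
join two components of the graph formed by the earlier ones, and each of
these merges two cycles. The remaining factor adds at most one cycle.
Hence $\kappa=2$. Since $w$ has four cycles, some component consists of
two letters $i,j\in\{n-2,n-1,n\}$. Its two factors must be $t_{i,j}$ and
$t_{i,-j}$, but $t_{i,-j}\notin T_k$.
\end{proof}

\begin{thm}\label{thm:D}
Let $W=D_n$ and $k=2n-7$. Then $a_{n+1}^2<a_na_{n+2}$ for all $n\geq1000$.
Moreover, $a_{n+1}^2/(a_na_{n+2})=O(n^{-1/2})$.
\end{thm}
\begin{proof}
Let $Z:=2^{M-1}(M-1)!$ be the number of positive $M$-cycles in $D_M$, so
that $|D_M|=MZ$. Let $E$ be the number of elements of $D_M$ with no
positive cycle. The elements of $B_M$ with no positive cycle, counted by
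number of cycles, have generating polynomial $\prod_{i=0}^{M-1}(x+2i)$.
Evaluating at $x=\pm1$ gives
\[E=(M-1)(2M-3)!!.\]

A new letter can be inserted into one of the cycles of a signed
permutation of $p$ letters in $2p$ ways that preserve the sign of that
cycle. So if $r$ prescribed letters lie in inner cycles, the product of
the outer cycles arises in exactly one way from an element of $B_M$ by
inserting the other $4-r$ letters. Each element of $B_M$ gives rise to
$\prod_{i=0}^{3-r}2(M+i)$ such products.

By Lemma~\ref{lem:outer} and \eqref{eq:abs}, an element whose cycles are
all outer and negative has $\ell_k=n$. Using also Lemma~\ref{lem:top}, we
obtain
\begin{equation}\label{eq:lower}
a_n\geq16M(M+1)(M+2)(M+3)E,\qquad a_{n+2}\geq2^MM!=2MZ.
\end{equation}

To bound $a_{n+1}$, let $\ell_k(w)=n+1$. Write $w=\sigma\tau$, where
$\sigma$ is the product of the inner cycles, on $r$ letters, and $\tau$ is
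the product of the outer cycles. Let $P$ be the number of outer positive
cycles. If $r\leq1$, Lemma~\ref{lem:outer} gives $\ell_k(w)\leq n$. So
$r\geq2$.

Suppose $r=2$, with inner letters $i$ and $j$. If $\sigma$ has exactly
one negative cycle, Lemma~\ref{lem:outer} again gives $\ell_k(w)\leq n$.
Otherwise $\sigma\in\langle t_{i,j},t_{i,-j}\rangle$ and
$\ell_k(\tau)\leq n-2-P$. Then $\ell_k(\sigma)\geq3$, so
$t_{i,-j}\notin T_k$ and one of the following holds.
\begin{enumerate}
\item $\sigma=t_{i,-j}=t_{1,i}t_{1,-j}t_{1,i}$. Then
$\ell_k(w)\leq n+1-P$, so $P=0$.
\item $\sigma$ changes the signs of $i$ and $j$. If $\tau$ has a negative
cycle, it has at least two, and Lemma~\ref{lem:outer} gives
$\ell_k(w)\leq n$. So all outer cycles are positive. By \eqref{eq:four}
we have $\ell_k(w)\leq n+2-P$, so $P=1$.
\end{enumerate}
There are four choices of $\{i,j\}$. Hence $r=2$ contributes at most
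$4\cdot4M(M+1)(E+Z)$ elements.

For $r\geq3$ we simply count all elements. There are
$4\cdot48\cdot2M\cdot MZ$ with $r=3$ and $384\cdot MZ$ with $r=4$, for a
total of $384M(M+1)Z$. Therefore
\[a_{n+1}\leq16M(M+1)(E+25Z).\]
Put $p:=M-1=n-5$ and $\rho:=E/Z=p\binom{2p}{p}4^{-p}$. The usual bounds on
the central binomial coefficient give $\sqrt p/2\leq\rho\leq\sqrt{p/3}$.
Combining this with \eqref{eq:lower}, we get
\[
\frac{a_{n+1}^2}{a_na_{n+2}}\leq\frac8p\cdot\frac{(\rho+25)^2}{\rho}
\leq\frac8p\Bigl(\sqrt{p/3}+50+\frac{1250}{\sqrt p}\Bigr).
\]
The right-hand side decreases with $p$, is $O(p^{-1/2})$, and is less than
$0.87$ for $p=995$.
\end{proof}

\section{Large deviations in the classical types}\label{sec:LD}

The main step of this section is to show that a random word is reducible,
even when no letter is close to all the others.

\begin{prop}\label{prop:stack}
There are constants $A,c_1>0$ with the following property. For every
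$n\geq1$, if $U_1,\dots,U_n$ are independent and uniform in $[0,1]$, then
$U_1\cdots U_n$ is $(9/20)$-reducible with probability at least
$1-Ae^{-c_1n}$.
\end{prop}
\begin{proof}
Call two numbers \emph{close} if they differ by at most $9/20$, and
\emph{far} otherwise. Let
\[H^-:=[11/40,\,9/20],\qquad H^+:=[11/20,\,29/40].\]
Any two points of $H^-\cup H^+$ are close. For $h\in H^-$, the points of
$[0,1]$ far from $h$ form the interval $(h+9/20,1]$, and each of them is
close to every point of $H^+$. The symmetric statement holds for
$h\in H^+$. In both cases the points far from $h$ have measure
\[p(h):=|h-1/2|+1/20\in[1/10,\,11/40].\]
Moreover,
\[\int_{H^-}\frac{dh}{p(h)}=\int_{H^+}\frac{dh}{p(h)}=\log\frac{11}{4}=1+\kappa,\]
where $\kappa>0$ because $11/4>e$.

We read the word from left to right and maintain a stack, initially
empty, whose entries lie alternately in $H^-$ and in $H^+$. On reading
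$U_j$ we proceed as follows.
\begin{itemize}
\item If the stack is empty, we push $U_j$ if $U_j\in H^-$, and otherwise
we do nothing.
\item If the top entry is $h\in H^\pm$, we push $U_j$ if $U_j\in H^\mp$,
we remove $h$ if $U_j$ is far from $h$, and otherwise we do nothing.
\end{itemize}
Let $\Psi_j$ be the sum of $1/p(h)$ over the entries $h$ of the stack
after $j$ steps. Given the first $j-1$ letters, pushing contributes
$1+\kappa$ to the expectation of $\Psi_j-\Psi_{j-1}$. Removal contributes
$-p(h)\cdot1/p(h)=-1$ if the stack is nonempty, and $0$ otherwise. Hence
$\Psi_j-\kappa j$ is a submartingale, with increments at most $11$ in
absolute value. By Theorem~\ref{thm:prob},
\[\Prob(\Psi_j\leq\kappa j/2)\leq\exp(-\kappa^2j/968).\]
Let $\zeta:=\kappa/40$. Outside an event of probability at most
$n\exp(-\kappa^2\zeta n/968)$, we have $\Psi_j>\kappa j/2$ whenever
$\zeta n\leq j\leq n$. It suffices to show that the word is then reducible.

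Let $m\geq0$ be the last time at which the stack is empty. Then
$m<\zeta n$. Each entry contributes at most $10$ to $\Psi_n$, so the final
stack has more than $\kappa n/20>2m$ entries. We claim that, for
$m<j\leq n$, the factor $U_{m+1}\cdots U_j$ can be shortened, by the moves
of Definition~\ref{def:red}, to the stack at time $j$ read from the
bottom. This is clear for $j=m+1$, and a push preserves it. When we do
nothing, $U_j$ is close to the top entry and can be deleted. When we
remove the top entry $h$, there is an entry $h'$ just below it, since the
stack does not become empty. We delete $h$, which is close to $h'$, and
then $U_j$, which is also close to $h'$. This proves the claim.

The cyclic word now consists of the final stack followed by
$U_1\cdots U_m$. We delete these $m$ letters in turn in the same way, each
at the cost of at most one entry of the stack. There are always at least
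two entries available. The letters that remain are pairwise close, so they
reduce to a single one.
\end{proof}

We transfer this to words in $\Lambda$. In type $A$, let $x_i$ be the rank
of $U_i$ among $U_1,\dots,U_n$. In types $B$ and $D$, let $|x_i|$ be the
rank of $|2U_i-1|$ among the numbers $|2U_j-1|$, and give $x_i$ the sign
of $2U_i-1$. Then $x=x_1\cdots x_n$ is uniform among the words of length
$n$ in $\Lambda$ with distinct absolute values.

\begin{lem}\label{lem:ranks}
Let $\alpha>9/20$, $\eta:=(\alpha-9/20)/2$ and $k\geq\alpha\nu$. With
probability at least $1-2\exp(-2\eta^2n)$, the inequality
$|U_i-U_j|\leq9/20$ implies $|x_i-x_j|\leq k+1$ for all $i,j$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:prob}, with the stated probability we have
$|x_i/n-U_i|\leq\eta$ for all $i$ in type $A$, and
$|x_i/n-(2U_i-1)|\leq\eta$ for all $i$ in types $B$ and $D$. In both cases
$|x_i-x_j|\leq\nu(|U_i-U_j|+2\eta)$.
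\end{proof}

We can now describe the tail of $\ell_k$. The point of the next theorem
is that $c$ does not depend on $\delta$.

\begin{thm}\label{thm:LD}
Let $9/20<\alpha<\beta<1/2$. There are constants $c,C>0$ and
$0<\varepsilon<1$ such that, for every $\delta>0$, the following holds
for all sufficiently large $n$. If $W$ is $S_n$, $B_n$ or $D_n$ and
$\alpha\nu\leq k\leq\beta\nu$, then
\begin{enumerate}
\item $\Prob\bigl(|\ell_k(w)-n|\geq\delta n\bigr)\leq e^{-cn}$;
\item $\Prob\bigl(\ell_k(w)\geq(1+\varepsilon)n\bigr)\geq e^{-Cn}$.
\end{enumerate}
\end{thm}
\begin{proof}
For the first part we use a signed version of the fundamental bijection
\cite[Section~1.3]{EC1}. Cut the word $x=x_1\cdots x_n$ before each letter
whose absolute value exceeds those of all earlier letters. On a resulting
block $x_a\cdots x_b$, put $w(x_i):=x_{i+1}$ for $a\leq i<b$, and
$w(x_b):=|x_a|$. The blocks become the cycles of $w$, and the sign of the
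first letter of a block is the sign of its cycle. Hence $x\mapsto w$ is a
bijection onto $S_n$ in type $A$, and onto $B_n$ in types $B$ and $D$. In
type $D$ we condition on $w\in D_n$, which at most doubles probabilities.

The elements $w$ and $\gamma(x)$ of $W$ agree except at the last letters
of the blocks. So $a\ell(\gamma(x)^{-1}w)\leq\cyc(w)$ by \eqref{eq:abs}.
If $x$ is $(k+1)$-reducible, then \eqref{eq:abs} and Lemmas~\ref{lem:red}
and~\ref{lem:five} give
\[n-\cyc(w)\leq\ell_k(w)\leq n-1+5\cyc(w).\]
By Proposition~\ref{prop:stack} and Lemma~\ref{lem:ranks}, the probability
that $x$ is not $(k+1)$-reducible is at most
$2(Ae^{-c_1n}+2e^{-2\eta^2n})$. By \eqref{eq:cyc} with $z:=e^{5/\delta}$
and Markov's inequality,
\[\Prob(\cyc(w)\geq\delta n/5)\leq(en)^ze^{-n}.\]
So the first part holds with any $c$ such that $0<c<\min\{c_1,2\eta^2,1\}$.

For the second part, fix an even integer $q$ with $(q-2)/(2q)>\beta$, and
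let $r:=\lfloor\nu/(2q)\rfloor$. Consider $[2qr]$ in type $A$, and
$[\pm qr]$ in types $B$ and $D$. Split this set into consecutive blocks
$\Lambda_1<\cdots<\Lambda_{2q}$ of size $r$. Let $\pi$ be the involution of
$[2q]$ that exchanges $1$ with $2q$, and $b$ with $b+q-1$ for
$2\leq b\leq q$. It commutes with the map $b\mapsto2q+1-b$. Let $\mathcal W$
be the set of $w\in W$ that map each $\Lambda_b$ onto $\Lambda_{\pi(b)}$
and fix the remaining letters.

In type $A$ we have $|\mathcal W|=(r!)^{2q}$. In types $B$ and $D$ we have
$|\mathcal W|=(r!)^q$; note that all such signed permutations change $qr$
signs, which is an even number. Bounding the multinomial coefficient, we
find in every case that
\[|\mathcal W|/|W|\geq n^{-2q}(2q)^{-n}.\]

For large $n$ we have $(q-2)r>k+3$. An element of $\mathcal W$ moves each
letter of $\Lambda_2\cup\dots\cup\Lambda_{2q-1}$ by more than $(q-2)r$,
and each letter of $\Lambda_1\cup\Lambda_{2q}$ by more than $2(q-2)r$. At
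least $n-2q$ letters of $[n]$ lie in the blocks, and a proportion $1/q$ of
them lie in $\Lambda_1\cup\Lambda_{2q}$. By Lemma~\ref{lem:disp},
\[\ell_k(w)\geq\Bigl(1+\frac1{2q}\Bigr)(n-2q)\qquad\text{for all }w\in\mathcal W.\]
So the second part holds with $\varepsilon:=1/(3q)$ and $C:=\log(3q)$.
\end{proof}

\begin{cor}\label{cor:main}
Let $9/20<\alpha<\beta<1/2$. There is a constant $c'>0$ such that the
following holds for all sufficiently large $n$. If $W$ is $S_n$, $B_n$ or
$D_n$ and $\alpha\nu\leq k\leq\beta\nu$, then there are indices $i<j<l$
with
\[0<a_j\leq e^{-c'n}\,a_i^{1-\theta}a_l^{\theta},
\qquad\text{where }\theta:=\frac{j-i}{l-i}.\]
In particular, $\sum_{w\in W}x^{\ell_k(w)}$ is not log-concave.
\end{cor}
\begin{proof}
Take $c,C,\varepsilon$ as in Theorem~\ref{thm:LD}. Choose
$0<\delta\leq\varepsilon/4$ with $3(C+1)\delta/\varepsilon\leq c/3$, and
put $p_j:=a_j/|W|$. The first part of the theorem gives an index $i$ with
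$|i-n|<\delta n$ and $p_i\geq1/(2n)$. It also gives $p_j\leq e^{-cn}$ for
$j:=\lceil(1+\delta)n\rceil$. The function $\ell_k$ takes at most $n^2+1$
values, so the second part gives an index $l\geq(1+\varepsilon)n$ with
$p_l\geq e^{-(C+1)n}$. For large $n$ we have $i<j<l$ and
\[\theta\leq\frac{2\delta n+1}{(\varepsilon-\delta)n}\leq\frac{3\delta}{\varepsilon}.\]
Therefore
\[p_i^{1-\theta}p_l^\theta\geq\frac{1}{2n}e^{-cn/3}\geq e^{-cn/2},\]
and we may take $c':=c/2$. By Corollary~\ref{cor:word}, all of
$a_i,\dots,a_l$ are positive. Log-concavity would then imply
$a_j\geq a_i^{1-\theta}a_l^\theta$.
\end{proof}

\begin{oss}
The restriction $\beta<1/2$ is needed in Theorem~\ref{thm:LD}. If $W=S_n$,
$n\geq5$ and $k+1\geq(n-1)/2$, then $\ell_k(w)\leq n+\cyc(w)$ by
\cite[Section~2.1]{HLLS}. By \eqref{eq:cyc}, the probability that
$\ell_k(w)\geq(1+\varepsilon)n$ then decays faster than exponentially.
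\end{oss}

The failure of log-concavity leaves no trace in the limiting distribution,
as the next result shows.

\begin{prop}\label{prop:clt}
Let $\alpha>9/20$, $W=S_n$ and $k\geq\alpha n$. Then
$\Ex(\ell_k-a\ell)$ is bounded by a constant depending only on $\alpha$.
Consequently, $(n-\ell_k-\log n)/\sqrt{\log n}$ converges in distribution
to a standard normal variable as $n\to\infty$.
\end{prop}
\begin{proof}
We may assume that $n$ is large. Let $\sigma\in S_n$ be uniform and
independent of $U_1,\dots,U_n$. Define the uniform permutation $w$ by
$w(x_i):=x_{\sigma(i)}$. A cycle $(i_1\,\cdots\,i_L)$ of $\sigma$ gives the
cycle $\gamma(x_{i_1}\cdots x_{i_L})$ of $w$. On the event of
Lemma~\ref{lem:ranks}, this cycle has $k$-absolute length $L-1$ whenever
$U_{i_1}\cdots U_{i_L}$ is $(9/20)$-reducible. In any case it has
$k$-absolute length at most $5(L-1)$, by Lemma~\ref{lem:five}. The expected
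number of cycles of length $L$ is $1/L$. So Proposition~\ref{prop:stack}
gives
\[0\leq\Ex(\ell_k-a\ell)\leq\sum_{L\geq1}4Ae^{-c_1L}+8ne^{-2\eta^2n}.\]
The last claim follows from Goncharov's theorem that
$(\cyc(w)-\log n)/\sqrt{\log n}$ is asymptotically standard normal; see
\cite[Ch.~1]{ABT}.
\end{proof}

\section{The $k$-absolute orders and open problems}\label{sec:pbs}

A finite ranked poset is \emph{Sperner} if no antichain has more elements
than the largest rank level. It is observed in \cite[Remark~4.2]{CDS} that
the Coxeter element $3142$ is maximal in $(S_4,\preccurlyeq_1)$. This is an
instance of a general fact.

\begin{prop}\label{prop:max}
Let $k\geq1$, and let $g:=(1\,3\,5\,\cdots\,6\,4\,2)\in S_n$ be the cycle
that lists the odd letters in increasing order and then the even letters
in decreasing order. Then $g$ is a maximal element of
$(S_n,\preccurlyeq_k)$, and $\ell_k(g)=n-1$.
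\end{prop}
\begin{proof}
Let $y$ be an arc of the cyclic word $g$, possibly the whole word, and
close it up into a cyclic word. Consecutive letters of the arc differ by
at most $2$. So if $z_1<\dots<z_p$ are its letters, then
$z_{i+1}-z_i\leq2$ for all $i$. Starting from its least letter, $y$ first
increases and then decreases, and this remains true when letters are
deleted. Hence $z_1$ is adjacent to $z_2$ and can be deleted, then $z_2$
is adjacent to $z_3$, and so on. Thus $y$ is $2$-reducible.

By Lemma~\ref{lem:red} we have $\ell_k(g)=n-1$. For any transposition $t$,
the two cycles of $tg$ are complementary arcs of $g$, so
$\ell_k(tg)=n-2$. By Corollary~\ref{cor:word}, no element covers $g$.
\end{proof}

\begin{thm}\label{thm:sperner}
If $n$ is sufficiently large and $1\leq k\leq n/7$, then
$(S_n,\preccurlyeq_k)$ is not Sperner.
\end{thm}
\begin{proof}
Let $D(w):=\sum_{i=1}^n|w(i)-i|$, so that $\Ex D=(n^2-1)/3$. If
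$\ell_k(w)<n$, then Lemma~\ref{lem:disp} gives, for large $n$,
\[D(w)\leq2(k+3)n\leq\Ex D-n^2/25.\]
Exchanging two values of $w$ changes $D$ by at most $2n$. So the martingale
obtained from $D$ by revealing $w(1),w(2),\dots$ in turn has increments at
most $2n$ in absolute value. By Theorem~\ref{thm:prob},
\[\Prob(\ell_k(w)<n)\leq e^{-n/5000}.\]
There are at most $\binom n2+1$ rank levels. Hence, for large $n$, a
largest level has rank at least $n$. By Proposition~\ref{prop:max}, adding
$g$ to this level produces a larger antichain.
\end{proof}

Our counterexamples to log-concavity come from the upper tail of the
distribution, and we do not know whether unimodality
\cite[Conjecture~4.8]{CDS} holds. They also require $k$ to grow with the
rank, which leaves the following question.

\begin{prob}
Fix $k\geq1$. Is $\sum_{w\in S_n}x^{\ell_k(w)}$ log-concave for all $n$?
\end{prob}

Finally, let $W=S_n$ and $k=\lfloor\alpha n\rfloor$. By
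Proposition~\ref{prop:clt}, the mean of $\ell_k-a\ell$ stays bounded when
$\alpha>9/20$. By Lemma~\ref{lem:disp} and the value of $\Ex D$, it grows
at least linearly in $n$ when $\alpha<1/6$.

\begin{prob}
Find the infimum of the numbers $\alpha$ for which this mean stays bounded.
Is the distribution of $\ell_k$ unimodal when $k/n$ is near that value?
\end{prob}

\end{document}
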